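# Hankel Measures and Liouville Measure on the Disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pickrell evaluated the integral of $\det(1+B_nB_n^*)^{-p}$ over triangular Hankel matrices and found its critical exponent, with the limit $n\to\infty$ in view. We determine this limit for every $p>2$. The measures must be rescaled by $n^{1/(p-2)}$, and their Fourier transforms then converge to the Laplace transform of Liouville measure on the disk. There is a phase transition at $p=3$. The limit is conformally invariant with weight $(p-1)/(p-2)$.

## 1 Introduction

The purpose of this paper is to take the limit $n\to\infty$ in Pickrell's integral formula for Hankel matrices [1, Theorem 1.1].

Let $\Delta$ be the unit disk and $dA$ area measure. For $x=\sum_{j=1}^nx_jz^{-j}$, let $B(x)f=P_-(xf)$ be the Hankel operator on the Hardy space $H^2$, and put $D(x)=\det(1+B(x)^*B(x))$. With a single exponent $p=2+\ell$, Pickrell's formula says that $D^{-p}$ is integrable exactly when $p>2-1/n$, and that then
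$$d\mathbb P_n=\Big(\prod_{j=1}^n\frac{1+\ell j}{\pi}\Big)\frac{d\lambda(x_1,\dots,x_n)}{D(x)^p}\tag{1.1}$$
has mass one. We will insert an arbitrary character in this integral.

Let $h$ be the Gaussian free field on $\Delta$, with covariance $\log|1-z\bar w|-\log|z-w|$ and circle averages $h_\epsilon$. For $0<\gamma<2$, Liouville measure is $M_\gamma=\lim\epsilon^{\gamma^2/2}e^{\gamma h_\epsilon}dA$. The convergence holds in $L^1$ on Borel sets, and $\mathbb EM_\gamma=(1-|w|^2)^{\gamma^2/2}dA$ (see [11]). By [10, Theorem 1.1], as $\gamma\uparrow2$, $M_\gamma/(2-\gamma)$ converges weakly in probability to $2M'$, where $M'$ is the critical (derivative) Liouville measure. For $\ell>0$ set
$$\alpha=2\min(1,\ell),\qquad\beta=\min(\ell,1/\ell),\qquad\gamma=2\sqrt\beta,$$
$$\mathcal M_\ell=\mu M_\gamma,\quad\mu=\frac{\Gamma(1-\beta)}{\pi\Gamma(\beta)}\quad(\ell\ne1),\qquad\qquad\mathcal M_1=\frac2\pi M'.$$

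**Theorem 1.1.** *Let $p=2+\ell>2$. Under $\mathbb P_n$, the sequence $n^{-1/\ell}(x_1,\dots,x_n,0,\dots)$ converges in law in the supremum norm. For every polynomial $\xi=\sum\xi_jw^j$,*
$$\lim_{n\to\infty}\int\exp\Big(2i\,n^{-1/\ell}\operatorname{Re}\sum_j\xi_{j-1}x_j\Big)d\mathbb P_n=\mathbb E\exp\Big(-\int_\Delta|\xi|^\alpha\,d\mathcal M_\ell\Big).\tag{1.2}$$

Thus the limit is the Cauchy transform of a noise with intensity $\mathcal M_\ell$. The noise is Gaussian for $p\ge3$ and $2(p-2)$-stable for $2<p<3$.

The motivation given in [1] is the construction of conformally invariant measures on the spaces $H^m(\Delta)$ of holomorphic differentials $f(z)(dz)^m$. Theorem 1.1 produces such a measure for each $m>1$.

**Corollary 1.2.** *Let $p>2$ and $m=(p-1)/(p-2)$. Under $\mathbb P_n$, the differentials*
$$n^{-1/\ell}\sum_{j=1}^n\frac{(2m)_{j-1}}{(j-1)!}\,\bar x_jz^{j-1}(dz)^m$$
*converge in law to a nontrivial measure on $H^m(\Delta)$ which is invariant under the universal covering of $PSU(1,1)$.*

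The introduction of [2] states that the measures (1.1), with exponents $p-1/n$ and $p>2$, converge without rescaling to an invariant measure on $H^1(\Delta)$. The next statement shows that this needs correction.

**Proposition 1.3.** *For any bounded sequence of exponents $p_n>2-1/n$, and any $R$, we have $\mathbb P_n(|x_1|\le R)\to0$. Theorem 1.1 remains true with $p-1/n$ in place of $p$ in (1.1).*

The measures (1.1) exist for all $n$ only when $p\ge2$. At the endpoint $p=2$ we prove nothing beyond Proposition 1.3.

To our knowledge the limit was not previously known for any $p$. The factorization behind (1.1) was developed further in [3, 4, 5]. The closest earlier limit theorem is that of Chhaibi and Najnudel [6] (see also [7]), which identifies random Verblunsky coefficients, the $SU(1,1)$ analogue of the coordinates used here, with multiplicative chaos on the circle. Baverez [8] has constructed quasi-invariant measures for full loop groups. Conditionally Gaussian fields with a chaos covariance occur in the construction of the $\mathbb H^3$ model by Guillarmou, Kupiainen and Rhodes [9], who relate that model to Liouville theory. The stable phase is an instance of Liouville duality [12].

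The paper is arranged as follows. In Section 2 we add a pole to $x$ at an arbitrary point of $\Delta$, by what is usually called a Hecke modification. In Section 3 we use this to construct the limit. Sections 4 and 5 give a first order and a second order equation for its Fourier transform. In Section 6 we solve these equations for $p\ne3$, using the radial decomposition of the free field, as in [13], and rooted measures, as in [11]. Section 7 treats $p=3$ and the two statements above. The Kac–Moody calculation needed in Section 5 is in the Appendix.

## 2 Loops and Hankel operators

We write
$$y=1-|w|^2,\qquad b_w=\frac{z-w}{1-\bar wz},\qquad\langle x,\xi\rangle=\frac1{2\pi i}\oint x\xi\,dz.$$
In this section $x$ may be any rational function with poles in $\Delta$ which vanishes at $\infty$. For a holomorphic, nowhere vanishing row vector $F=(F_1,F_2)$ on $\Delta$, put
$$N_F=\|F\|^2,\qquad\Omega_F=\overline{(F_1F_2'-F_2F_1')}\,/N_F^2.$$
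Both are unchanged by $F\mapsto Fk$ with $k\in SU(2)$, and $|\Omega_F|^2N_F^2=\partial\bar\partial\log N_F$. Call $F$ *admissible* if it is rational, has no pole or zero on $\bar\Delta$, and $N_F=1$ on $S^1$.

**Lemma 2.1.** *For admissible $F$ there is a unique $x=x_F$ such that on $S^1$*
$$g_F:=\begin{pmatrix}\bar F_2&-\bar F_1\\F_1&F_2\end{pmatrix}=\begin{pmatrix}1&x\\0&1\end{pmatrix}u,$$
*with $u$ holomorphic on $\bar\Delta$. It determines $F$ up to $SU(2)$, and*
$$\langle x,\xi\rangle=\frac1\pi\int_\Delta\xi\,\Omega_F\,dA,\qquad D(P_-(b_wx))=N_F(w)D(x).\tag{2.1}$$

*Proof.* Choose rational $A_1,A_2$, holomorphic on $\bar\Delta$, with $A_1F_2-A_2F_1=1$. Put $v=-(A_1\bar F_1+A_2\bar F_2)/N_F$. On $S^1$ the first row of $g_F$ is $(A_1,A_2)+vF$, so $x=P_-v$. Lagrange's identity gives $\bar\partial v=\Omega_F$, and Stokes' theorem gives the first formula.

The subspace $g_FH^2(\mathbb C^2)$ equals $(H^2\oplus0)\oplus\{(B(x)f,f)\}$, and it determines $g_F$ up to a constant. Compute in both descriptions the norm of the functional which evaluates the second component at $w$. This gives
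$$N_F(w)=\langle(1+B^*B)^{-1}e_w,e_w\rangle_{H^2},$$
where $e_w$ is the normalized Szegő kernel (for $w=0$ this is in [5]). Finally, $D(P_-(b_wx))$ is the determinant of the compression of $1+B^*B$ to $b_wH^2=e_w^\perp$. The second formula is therefore Cramer's rule. ∎

Given $w\in\Delta$ and $\zeta\in\mathbb C$, choose $k\in SU(2)$ so that $\hat F=Fk$ has $\hat F(w)$ equal to a positive multiple of $(-\bar\zeta,1)$. Define
$$F^+=T_{w,\zeta}F=(b_w\hat F_1,\hat F_2),\qquad\sigma=y/N_F(w).$$
Direct calculation gives
$$N_{F^+}(w)=\frac{N_F(w)}{1+|\zeta|^2},\qquad\Omega_{F^+}(w)=\frac{\sigma\zeta(1+|\zeta|^2)}{y^2},\qquad|b_w|^2N_F\le N_{F^+}\le N_F.\tag{2.2}$$

**Lemma 2.2.** *If $F$ is admissible, then $P_-(b_wx_{F^+})=x_F$, and*
$$\frac1\pi\int\xi\,\Omega_{F^+}dA=\mathfrak m+\sigma\zeta\,\xi(w),\qquad\mathfrak m=\frac1\pi\int\frac{\xi}{b_w}\Omega_F\,dA.\tag{2.3}$$

*Proof.* Choose $A_1,A_2$ for $\hat F$ with $A_2(w)=0$. Then $(A_1,A_2/b_w)$ serves for $F^+$, so $x_{F^+}=P_-(v/b_w)$. Apply Stokes' theorem, noting that $v(w)=\zeta/N_F(w)$ and $b_w'(w)=1/y$. ∎

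For a finite Blaschke product $b$, give $V_b=\bar bH^2\ominus H^2$ the Lebesgue measure induced by $L^2(S^1)$. The map $x^+\mapsto x=P_-(b_wx^+)$ is a coisometry from $V_{bb_w}$ onto $V_b$. Its kernel is spanned by $1/(z-w)$, which has squared norm $1/y$. By induction, starting from $F=(0,1)$, every element of $V_b$ is some $x_F$, and $\zeta$ is a coordinate on the fibers. Put
$$d\nu_t=\frac{1+t}\pi(1+|\zeta|^2)^{-2-t}dA(\zeta).$$
By (2.1)–(2.3),
$$D(x^+)^{-p}d\lambda(x^+)=\frac{\pi y}{1+\ell}\,N_F(w)^\ell\,D(x)^{-p}d\lambda(x)\,d\nu_\ell(\zeta).\tag{2.4}$$

Taking $w=0$ repeatedly recovers the coordinates of [1, Section 6]. Let the $\zeta_j$ be independent with laws $\nu_{\ell j}$, and put
$$G_n=k(\zeta_n)\begin{pmatrix}z&0\\0&1\end{pmatrix}\cdots k(\zeta_1)\begin{pmatrix}z&0\\0&1\end{pmatrix},\qquad k(\zeta)=\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&\zeta\\-\bar\zeta&1\end{pmatrix}.$$
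If $F_n=(0,1)G_n$, then $x^{(n)}=x_{F_n}$ has law $\mathbb P_n$. As Laurent series at $0$, the recursion of [1, Section 6] reads
$$x^{(n)}=\zeta_nz^{-n}+(1+|\zeta_n|^2)\,P_-\frac{x^{(n-1)}}{1-\bar\zeta_nz^nx^{(n-1)}}.\tag{2.5}$$

Formula (2.4) also gives two ways to sample $F$, modulo $SU(2)$, from the normalized measure $D^{-p}d\lambda$ on $V_{z^nb_w}$.

**(A)** Bias $F_n$ by $N_{F_n}(w)^\ell$, and apply $T_{w,\zeta}$ with an independent $\zeta\sim\nu_\ell$.

**(B)** Take $F^0G_n$. Here $F^0=T_{w,\zeta}(0,1)$ is independent of $G_n$, the law of $\zeta$ is $\nu_\ell$ biased by $N_{F^0}(0)^{\ell n}$, and $F^0$ is rotated so that $F^0(0)$ is a positive multiple of $(0,1)$.

Comparing the total masses in (A) and (B) gives
$$\mathbb E\,N_{F_n}(w)^\ell=(1+\ell)\int_0^1(1-yv)^{\ell n}(1-v)^\ell dv\asymp\frac1{1+ny}.\tag{2.6}$$

## 3 The limit $n\to\infty$

Put $\mathbf F_n=n^{1/2\ell}F_n$, and let $\mathbf N_n,\Omega_n$ be the associated functions. Then $X^n=n^{-1/\ell}x^{(n)}$ satisfies $\langle X^n,\xi\rangle=\pi^{-1}\int\xi\Omega_n\,dA$.

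**Lemma 3.1.** *For $s>-1-\ell$, we have $\mathbb E\,\mathbf N_n(w)^s\le C_s(y+1/n)^{-s/\ell}$.*

*Proof.* We first claim that, for a unit row vector $v$, the law of $\|vG_n(w)\|$ depends only on $|v_1|$ and is stochastically decreasing in $|v_1|$. The first assertion follows from the rotation invariance of $\nu_t$.

For the second, use induction on the number of factors. After multiplication by $\operatorname{diag}(w,1)$, the norm is a decreasing function of $|v_1|$, and the normalized first coordinate is an increasing one. Multiplication by $k(\zeta)$ replaces $|v_2|$ by $|v\cdot\omega|$, where $\omega\in\mathbb{CP}^1$ has density proportional to $|\omega_2|^{2t}$. On the sphere, the convolution of two decreasing functions of the distance to a pole is another such function, because the overlap of two caps decreases as their centers separate. This proves the claim.

Put $\mathcal N(s)=\mathbb EN_{F_n}(w)^s$. Computing the $s$th moment of $N_F(w)$ by (A) and by (B) gives
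$$\frac{1+\ell}{1+\ell+s}\,\frac{\mathcal N(s+\ell)}{\mathcal N(\ell)}=\mathbb E\|F^0(w)G_n(w)\|^{2s}.$$
Since $\|F^0(w)\|\le1$, the claim shows that the right side is at most $\mathcal N(s)$ for $s>0$, and at least $\mathcal N(s)$ for $s<0$. The bound $\mathcal N(s)\le C_s\mathcal N(\ell)^{s/\ell}$ holds for $0\le s\le\ell$ by Jensen's inequality. It therefore extends in steps of $\ell$ to all $s>-1-\ell$. Now use (2.6). ∎

Fix a covering of $\Delta$ by disks $Q$, with centers $w_Q$ and radii $y_Q/4$, where $y_Q=1-|w_Q|$. Choose it so that the disks $3Q$ have bounded overlap.

**Proposition 3.2.** *In probability, $\mathbf F_n$ converges locally uniformly to a nowhere vanishing $\mathbf F$, and $\int|\Omega_n-\Omega_{\mathbf F}|dA\to0$. The convergence is uniform for $\ell$ in compact subsets of $(0,\infty)$. For $q<\min(1,2\ell)$, the moments $\mathbb E(\int|\Omega_n|dA)^q$ remain bounded as $n\to\infty$.*

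*Proof.* Put $\pi_n=\prod_{j\le n}(1+|\zeta_j|^2)$. The logarithms of the factors are independent exponential variables with means $1/(1+\ell j)$. Hence $n^{-1/\ell}\pi_n$ has a finite positive limit.

The rows $R_n^1,R_n^2$ of $\sqrt{\pi_n}\,G_n$ satisfy
$$R^1_n=zR^1_{n-1}+\zeta_nR^2_{n-1},\qquad R^2_n=R^2_{n-1}-\bar\zeta_nzR^1_{n-1}.$$
Let $u_n^i=\mathbb E\|R_n^i(w)\|^2$. Since $\mathbb E|\zeta_n|^2=1/\ell n$,
$$u^1_n=|w|^2u^1_{n-1}+\frac{u^2_{n-1}}{\ell n},\qquad u^2_n=u^2_{n-1}+\frac{|w|^2u^1_{n-1}}{\ell n}.$$
On compact sets this gives $u^1_n\le Cu^2_n/n$, so $u^2_n$ is bounded and has increments $O(n^{-2})$. Thus the martingale $R_n^2$ converges, and $R_n^1\to0$. In particular $\mathbf F_n\to\mathbf F$.

It remains to control the boundary. For $y_Q\ge1/n$, consider $f(z)=y_Q^{1/2\ell}\mathbf F_n(w_Q+y_Qz/4)$ on $|z|<3$. Fix $1<a<\min(3/2,1+\ell)$ and put
$$M=\sup_{|z|\le2}(\|f\|+\|f'\|),\qquad I=\int_{|z|<2}\|f\|^{-2a}dA,\qquad\epsilon=\inf_{|z|\le1}\|f\|.$$
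By Lemma 3.1 and Cauchy's estimates, $\mathbb EI$ and all moments of $M$ are bounded.

We have $\|f\|\le2\epsilon$ on a disk of radius $\epsilon/M$, so $I\ge c\,\epsilon^{2-2a}M^{-2}$. This controls $\epsilon$ from below, and the same argument shows that $\mathbf F$ has no zeros. Since $|\Omega_f|\le\|f'\|\|f\|^{-3}$,
$$\int_{|z|<1}|\Omega_f|\,dA\le M\epsilon^{2a-3}I\le CM^CI^{1/(2a-2)}.$$
Hölder's inequality, with a suitable choice of $a$, gives
$$\mathbb E\Big(\int_Q|\Omega_n|\,dA\Big)^q\le Cy_Q^{q(1+1/\ell)},\qquad q<\min(1,2\ell).$$
We may take $q>\ell/(1+\ell)$, and there are $O(2^j)$ disks with $y_Q\asymp2^{-j}$. So the disks with $y_Q<\delta$ contribute at most a positive power of $\delta$ to the $q$th moment.

In the remaining layer $1-|w|\le C/n$ we have $\|F_n\|\ge|w|^n\ge c$, and $\|F_n'\|\le n$ by Bernstein's inequality. This layer contributes $O(n^{-1/\ell})$ to $\int|\Omega_n|dA$. All constants are locally uniform in $\ell$. ∎

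Write $\mathbf N,\Omega$ for the functions associated to $\mathbf F$. For bounded holomorphic $\xi$ define
$$\langle X,\xi\rangle=\frac1\pi\int\xi\Omega\,dA,\qquad X_j=\langle X,z^{j-1}\rangle,\qquad\Phi(\xi)=\mathbb E\,e^{2i\operatorname{Re}\langle X,\xi\rangle}.$$
Proposition 3.2 proves the convergence in Theorem 1.1, and the left side of (1.2) is $\Phi(\xi)$. The law of $X$ is invariant under multiplication by phases.

**Proposition 3.3.** *Fix $w\in\Delta$. Let $F$ have the law of $\mathbf F$ biased by $\mathbf N(w)^\ell$, and let $\zeta\sim\nu_\ell$ be independent. Then $T_{w,\zeta}F$ has the law of $\mathbf F$ modulo $SU(2)$, and (2.3) holds almost surely. Moreover*
$$\mathbb E\,\mathbf N(w)^s=y^{-s/\ell}\,\frac{\Gamma(1+(1+s)/\ell)}{\Gamma(1+1/\ell)},\qquad s>-1-\ell.\tag{3.1}$$

*Proof.* Multiply (A) and (B) by $n^{1/2\ell}$ and let $n\to\infty$. In (A) the weights are uniformly integrable, by Lemma 3.1. In (B) we have $F^0\to(0,1)$ and $R^1_n\to0$, so the limit is $\mathbf F$.

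Near $S^1$ we have $|\Omega_{F^+}|\le C_w(|\Omega_F|+1/N_F)$. Hence Lemma 3.1 and Proposition 3.2 allow passage to the limit in (2.3).

By (2.6), $\mathbb E\mathbf N(w)^\ell=(1+\ell)/\ell y$. Then (2.2) gives
$$\mathbb E\mathbf N(w)^{s+\ell}=\frac{1+\ell+s}{\ell y}\,\mathbb E\mathbf N(w)^s.$$
Moments are log-convex, so the Bohr–Mollerup theorem yields (3.1). ∎

We write $\mathbb E'$ for expectation over the biased $F$. By (3.1), $\mathbb E'\sigma^s\le Cy^{s(1+1/\ell)}$ for $0\le s<1+2\ell$.

## 4 Integration by parts. I

In Sections 4–6 we assume $\ell\ne1$. Then
$$\beta<1,\qquad\alpha<1+\ell,\qquad\alpha^2/\ell=4\beta,\qquad\alpha(1+1/\ell)=2+2\beta.$$
Put $d\bar{\mathcal M}=\mathbb E\,d\mathcal M_\ell=\mu y^{2\beta}dA$, and
$$U(\xi)=\int|\xi|^\alpha d\bar{\mathcal M},\qquad\Lambda(\xi)=\int|\xi|^{\alpha-2}y^{\beta-1}dA,\qquad S=\sum_Qy_Q^{-1-\beta}\Big(\int_Q|\Omega|\,dA\Big)^2.$$
Note that $\Lambda(\xi)$ is finite for a polynomial with simple zeros, none on $S^1$.

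The Cauchy–Schwarz inequality gives $(\int|\Omega|dA)^2\le CS$ and $|\langle X,\eta\rangle|^2\le CS\int|\eta|^2y^{\beta-1}dA$ for holomorphic $\eta$. By duality in $H^2$,
$$\sum_{m\ge a}|\langle X,z^m\xi\rangle|^2\le C(1+a)^{-\beta}\|\xi\|_\infty^2S.\tag{4.1}$$
The next lemma supplies the integrability that we need.

**Lemma 4.1.** *With $\omega(u)=(1+|u|^2)^{-2}$, we have $\mathbb E[S\,\omega(\langle X,\xi\rangle)]\le C\Lambda(\xi)$.*

*Proof.* We have $(\int_Q|\Omega|)^2\le a_Q\int_Q\mathbf N^{-2}$, where $a_Q=\int_Q\partial\bar\partial\log\mathbf N$. Integration against a cutoff function bounds $a_Q$ by a constant times the average of $|\log(y_Q^{1/\ell}\mathbf N)|$ over $2Q$.

Apply Proposition 3.3 at a point $w\in Q$. By (2.2) and (3.1), $a_Q\le L$, where $L$ depends only on $F$ and has bounded $\mathbb E'$-moments of all orders. Uniformly in $\mathfrak m$,
$$\int(1+|\zeta|^2)^{-\ell}\omega(\mathfrak m+c\zeta)\,dA(\zeta)\le C|c|^{\alpha-2}.$$
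Hence
$$\mathbb E[a_Q\mathbf N(w)^{-2}\omega(\langle X,\xi\rangle)]\le Cy^{-2}|\xi(w)|^{\alpha-2}\,\mathbb E'[L\sigma^\alpha]\le Cy^{2\beta}|\xi(w)|^{\alpha-2}.$$
Integrate over $Q$ and sum. ∎

For $\psi\in C_c^\infty(\mathbb C\setminus\{0\})$, let $\phi(u)=\int e^{2i\operatorname{Re}(\tau u)}\psi(\tau)\,dA(\tau)$, a Schwartz function. Put
$$\rho_w=\frac{\mathbf N(w)^{-\alpha}}{\mathbb E\mathbf N(w)^{-\alpha}},\qquad\Theta(\xi,w)=\mathbb E\big[\rho_w\,e^{2i\operatorname{Re}\langle X,\xi\rangle}\big].$$

**Proposition 4.2.** *If $\xi,\eta$ are bounded and holomorphic, and $\Lambda(\xi)<\infty$, then*
$$\mathbb E\big[\langle X,\eta\xi\rangle\,\partial\phi(\langle X,\xi\rangle)\big]=-\frac\alpha2\int\psi(\tau)\int_\Delta\eta\,|\tau\xi|^\alpha\,\Theta(\tau\xi,w)\,d\bar{\mathcal M}(w)\,dA(\tau).$$

*Proof.* By Lemma 4.1, the left side equals $\pi^{-1}\int\eta\xi\,\mathbb E[\Omega(w)\partial\phi]\,dA$. Use Proposition 3.3 and (2.2), and integrate by parts in $\bar\zeta$:
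$$\mathbb E[\Omega(w)\partial\phi]=\frac{(1+\ell)\overline{\xi(w)}}{\pi\ell y^2}\,\mathbb E'\Big[\sigma^2\int(1+|\zeta|^2)^{-\ell}\,\partial\bar\partial\phi(\mathfrak m+\sigma\zeta\xi(w))\,dA(\zeta)\Big].$$
For $s>0$ and $c\ne0$, the Fourier transform of $\pi^{-1}(1+|\zeta|^2)^{-s}$ with respect to $e^{2i\operatorname{Re}(c\zeta)}$ is
$$\kappa_s(c)=\frac1{\Gamma(s)}\int_0^\infty v^{s-2}e^{-v-|c|^2/v}dv.$$
Put $s=2+\ell-\alpha>1$. Then
$$\Gamma(\ell)\kappa_\ell(c)=\Gamma(s)|c|^{\alpha-2}\kappa_s(c).$$
This is trivial for $\ell>1$. For $\ell<1$ it follows from the substitution $v\mapsto|c|^2/v$. On the other hand, Proposition 3.3 also gives
$$\mathbb E\big[\mathbf N(w)^{-\alpha}e^{2i\operatorname{Re}\langle X,\tau\xi\rangle}\big]=(1+\ell)y^{-\alpha}\,\mathbb E'\big[\sigma^\alpha\kappa_s(\tau\sigma\xi(w))e^{2i\operatorname{Re}(\tau\mathfrak m)}\big].$$
Combining these formulas,
$$\frac{\xi(w)}\pi\,\mathbb E[\Omega(w)\partial\phi]=-\frac{\Gamma(s)\,y^{\alpha-2}\,\mathbb E\mathbf N(w)^{-\alpha}}{\pi\Gamma(1+\ell)}\int\psi(\tau)|\tau\xi(w)|^\alpha\Theta(\tau\xi,w)\,dA(\tau).$$
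By (3.1), the factor in front of the integral is $-\frac\alpha2\mu y^{2\beta}$ in both cases. ∎

**Corollary 4.3.** *Let $\xi,\tilde\xi$ be bounded and holomorphic.*

(a) $0\le1-\Phi(\xi)\le U(\xi)$.

(b) *For some $\epsilon>0$ and all $w$,*
$$|\Phi(\xi)-\Phi(\tilde\xi)|+|\Theta(\xi,w)-\Theta(\tilde\xi,w)|\le C\,U(\xi-\tilde\xi)^\epsilon.$$

(c) $\Theta(\xi,w)\to\Phi(\xi)$ *as* $|w|\to1$.

*Proof.* The function $\Phi(\tau\xi)$ is real, continuous and radial in $\tau$. Taking $\eta=1$ in Proposition 4.2 gives $|\frac d{dr}\Phi(r\xi)|\le\alpha r^{\alpha-1}U(\xi)$. This proves (a) when $\Lambda(\xi)<\infty$, and bounded pointwise approximation gives the general case.

The squared $L^2$ distance between the two exponentials in (b) is $2(1-\Phi(\xi-\tilde\xi))$. By (3.1), $\rho_w$ is bounded in some $L^r$ with $r>1$. So (b) follows from (a) and Hölder's inequality.

For (c), fix $j$. The vector $\mathbf F(w)G_j(w)^{-1}$ is independent of $\zeta_1,\dots,\zeta_j$, and the singular values of $G_j(w)$ lie in $[|w|^j,1]$. Hence $\mathbb E[\rho_w\mid\zeta_1,\dots,\zeta_j]\to1$ uniformly as $|w|\to1$. Since $j$ is arbitrary, $\rho_w\to1$ weakly in $L^r$. ∎

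## 5 Integration by parts. II

Put $c_0=1$, $c_m=2$ for $m\ge1$, and $\xi^\sharp=(1+\ell)\xi+\ell z\xi'$.

**Proposition 5.1.** *If $\xi$ is holomorphic near $\bar\Delta$ and $\Lambda(\xi)<\infty$, then, with $\phi$ evaluated at $\langle X,\xi\rangle$,*
$$\mathbb E\Big[\sum_{m\ge0}c_m|\langle X,z^m\xi\rangle|^2\partial\bar\partial\phi-\tfrac12\langle X,\xi^\sharp\rangle\partial\phi-\tfrac12\overline{\langle X,\xi^\sharp\rangle}\,\bar\partial\phi\Big]=0.$$

We deduce this from an exact identity on $\mathbb C^n$. Consider the holomorphic vector fields
$$\mathsf E_j=\partial/\partial x_j,\qquad\mathsf H_mx=P_-(z^mx),\qquad\mathsf F_mx=P_-(z^mx^2),\qquad\mathsf D=\sum_j(1+\ell j)x_j\mathsf E_j,$$
and the operators
$$\mathcal L^a=\sum_{m=0}^ac_m\mathsf H_m\bar{\mathsf H}_m-\tfrac12(\mathsf D+\bar{\mathsf D}),\qquad\mathcal L_n=\mathcal L^\infty+\sum_{j=1}^n\mathsf E_j\bar{\mathsf E}_j+\sum_{m>n}\mathsf F_m\bar{\mathsf F}_m.$$
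In the Appendix we show that $\mathcal L_n^*D^{-p}=0$.

The stochastic differential equation with generator $\mathcal L_n$ is triangular. The equation for $x_j$ is linear in $x_j$, with coefficients that are polynomials in $x_{j+1},\dots,x_n$. Its solutions from a fixed point therefore exist for all time and have all moments.

By Echeverría's theorem [14, Theorem 4.9.17], a probability measure which annihilates the range of the generator of a well-posed martingale problem is stationary. Hence $\mathbb P_n$ is stationary. Itô's formula now gives
$$\mathbb E\,\mathcal L_nf=0\tag{5.1}$$
whenever $f\in L^1(\mathbb P_n)$ is smooth, its derivatives have polynomial growth, and $\mathcal L_nf$ has integrable negative part.

In the coordinates $X^n_j$, the coefficient of $\partial_j\bar\partial_j$ in $\mathcal L_n$ is
$$A_j=n^{-2/\ell}+\sum_{m\ge0}c_m|X^n_{j+m}|^2+\sum_{i>j}|Z_i|^2,\qquad Z_i=n^{-1/\ell}\sum_{a+b=n+i}x_ax_b.$$
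The $A_j$ decrease with $j$, and the mixed coefficients are bounded by $(A_jA_k)^{1/2}$. Taking $f=\log(1+|X_j^n|^2)$ in (5.1) gives
$$\mathbb E\frac{A_j}{(1+|X_j^n|^2)^2}=(1+\ell j)\,\mathbb E\frac{|X^n_j|^2}{1+|X^n_j|^2}.\tag{5.2}$$
Let $\epsilon_j$ be the limit of the right side as $n\to\infty$. Corollary 4.3(a) gives
$$\epsilon_j\le CjU(z^{j-1})\le Cj^{-2\beta}.$$

**Lemma 5.2.** *Fix $a\ge1$ and $0<q<\min(1,2\ell)$. Along a subsequence of $n$, we have $\mathbb E[|Z_i|^2|X_i^n|^{q-2}]\to0$ for all $i\le a$.*

*Proof.* Put $s=|\zeta_n|^2$ and $t=\ell n$. The density of $s$ is $\varrho=(1+t)(1+s)^{-2-t}$. For $i<n$, (2.5) gives
$$x_i=(1+s)H(\bar\zeta_n),\qquad n^{1/\ell}Z_i=2\zeta_nx_i+(1+s)^2H'(\bar\zeta_n),$$
where $H$ is a polynomial independent of $\zeta_n$, with $H(0)=x_i^{(n-1)}$. The term $2\zeta_nx_i$ contributes $O(\mathbb E[s|X^n_i|^q])$. This tends to zero, by Proposition 3.2 and Hölder's inequality.

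The function $u(s)=\mathbb E[|H|^q\mid s]$ is increasing, and $(su')'=\frac{q^2}4\mathbb E[|H'|^2|H|^{q-2}\mid s]$. With $g=(1+s)^{2+q}\varrho$, two integrations by parts give
$$\frac{q^2}4\,\mathbb E\big[(1+s)^{2+q}|H'|^2|H|^{q-2}\big]=\int_0^\infty(u(s)-u(0))\,(sg')'\,ds.$$
Here $|(sg')'|\le Ct(1+ts)(1+s)^{1+q}\varrho$. For a large constant $L$, the range $s>L\log n/n$ contributes $o(1)$, again by Hölder's inequality and Proposition 3.2. The remaining range contributes at most $Cn\log n\,(\mathbb Eu(s)-u(0))$.

Put $e_n=\mathbb E|x_i^{(n)}|^q/\mathbb E\pi_n^q$. This is bounded, since $\mathbb E\pi_n^q\asymp n^{q/\ell}$. The increasing functions $u(s)$ and $(1+s)^q$ are positively correlated, so
$$0\le\mathbb Eu(s)-u(0)\le(e_n-e_{n-1})\,\mathbb E\pi_{n-1}^q.$$
Therefore
$$\mathbb E[|Z_i|^2|X_i^n|^{q-2}]\le Cn\log n\,(e_n-e_{n-1})+o(1).$$
Sum over $i\le a$. The increments $e_n-e_{n-1}$ are nonnegative and summable, whereas $\sum1/(n\log n)$ diverges. This gives the subsequence. ∎

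*Proof of Proposition 5.1.* Let $f$ be a smooth function of $X_1,\dots,X_d$, bounded together with its derivatives, and supported in $|X_1|\le R$. For $a>d$,
$$|\mathcal L_nf-\mathcal L^af|\le C\Big(A_a+\sum_{i\le a}|Z_i|^2\Big).$$
Let $\vartheta$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Apply (5.1) to $f\vartheta_1\vartheta_2$, where
$$\vartheta_1=\vartheta(|X^n_a|),\qquad\vartheta_2=\vartheta(\|(X^n_1,\dots,X^n_{a+d})\|/R').$$
Let $n\to\infty$ along the subsequence of Lemma 5.2, and then let $R'\to\infty$. The error terms are estimated as follows.

- The terms $\vartheta_2|Z_i|^2$ vanish in the limit, by Lemma 5.2.
- The term $\vartheta_1A_a$, and the terms in which $\vartheta_1$ is differentiated, are $O(\epsilon_a^{1/2})$. This follows from (5.2), for $j=1$ and $j=a$, and Cauchy–Schwarz.
- The terms in which $\vartheta_2$ is differentiated tend to zero with $1/R'$. This follows from (5.2) for $j=1$ and the tightness of $X^n$.

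We obtain $|\mathbb E[\vartheta(|X_a|)\mathcal L^af(X)]|\le C\epsilon_a^{1/2}$. By (4.1), $\mathcal L^af$ is dominated by $C(1+S)\mathbf 1_{|X_1|\le R}$, which is integrable by Lemma 4.1. Letting $a\to\infty$ gives $\mathbb E\,\mathcal L^\infty f(X)=0$.

Finally take $f=\phi(\langle X,\xi_{<d}\rangle)\vartheta(|X_1|/R)$, where $\xi_{<d}$ is a Taylor polynomial of $\xi$. Let $d\to\infty$ with the same dominating function. Then let $R\to\infty$, dominating by $C(1+S)\omega(\langle X,\xi\rangle)$. ∎

## 6 The case $p\ne3$

Fix a polynomial $\xi$ with simple zeros, a time $T$, and integers $1\le J\le K$. Put $q_0=1$ and $q_m=\min(1,(K/m)^\beta)$. Let $W_m$ be independent complex Brownian motions, independent of $X$, with $\mathbb E|W_m(t)|^2=t$. Define
$$\chi_m(t)=\sqrt{2c_mq_m/\ell}\int_0^te^{-m(t-s)}dW_m(s),$$
$$\xi^L_t(z)=e^{-(1+1/\ell)t}\,\xi(e^{-t}z)\exp\sum_{m\le L}\chi_m(t)z^m,\qquad\xi_t=\xi_t^\infty.$$
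For $m\ge1$, the variance of $\chi_m(t)$ is $v_m(t)=2q_m(1-e^{-2mt})/\ell m$. Since $v_m=O(m^{-1-\beta})$, the series converges uniformly on $\bar\Delta$. For fixed $K$, its supremum has exponential moments bounded uniformly in $L$ and $t\le T$.

If every $q_m$ is replaced by $1$, then $\alpha\operatorname{Re}\sum\chi_m(t)e^{im\theta}$ has the covariance of $\gamma h(e^{-t+i\theta})$. We realize $h$ in this way. The modes $m\le J$ are not affected by the replacement. Put
$$V_t=\mu\exp\Big(-2\beta\sum_{m=1}^J\frac1m-2\beta\sum_{m>J}\frac{e^{-2mt}}m\Big)\int_0^{2\pi}|\xi^J_t(e^{i\theta})|^\alpha d\theta,\qquad Y_t=e^{-\int_0^tV_sds}.$$
Computing the variance of the first $J+1$ modes shows that
$$\int_0^TV_t\,dt=\mathbb E\Big[\int_{e^{-T}<|w|<1}|\xi|^\alpha d\mathcal M_\ell\ \Big|\ \chi_0,\dots,\chi_J\Big].\tag{6.1}$$
Finally put
$$\eta_t(w)=\frac4\ell\sum_{m>K}\frac{1-q_m}{v_m(t)}\chi_m(t)w^m.$$
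Its variance satisfies
$$\mathbb E|\eta_t(w)|^2\le C(1+1/t)\,y^{-2}(Ky)^{-\beta}e^{-Ky/2}.\tag{6.2}$$

**Lemma 6.1.** *We have*
$$\mathbb E[Y_T\Phi(\xi_T)]-\Phi(\xi)=-\int_0^T\mathbb E[Y_tV_t\Phi(\xi_t)]\,dt+\frac\alpha2\int_0^T\!\!\int_\Delta\mathbb E\big[Y_t\,\eta_t(w)|\xi_t(w)|^\alpha\Theta(\xi_t,w)\big]d\bar{\mathcal M}\,dt.$$

*Proof.* For $K<L<\infty$,
$$d\xi_t^L=-\ell^{-1}(\xi_t^L)^\sharp dt+\sum_{m\le L}\sqrt{2c_mq_m/\ell}\;z^m\xi^L_t\,dW_m.$$
Apply Itô's formula to $Y_t\phi(\langle X,\xi^L_t\rangle)$ with $X$ fixed, and then average. This is justified by (4.1) and Lemma 4.1, because the simplicity of the zeros gives $\int_0^T\Lambda(\xi(e^{-t}\,\cdot))\,dt<\infty$. By Proposition 5.1, the mean drift is
$$-\mathbb E[Y_tV_t\phi]-\frac4\ell\sum_{m>K}(1-q_m\mathbf 1_{m\le L})\,\mathbb E\big[Y_t|\langle X,z^m\xi_t^L\rangle|^2\partial\bar\partial\phi\big].$$
By (4.1) and Lemma 4.1, the terms with $m>L$ contribute $O(L^{-\beta})$ to the time integral.

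For $K<m\le L$, the weight $Y_t$ does not involve $\chi_m$. Gaussian integration by parts turns the $m$th expectation into
$$v_m^{-1}\,\mathbb E\big[Y_t\chi_m\langle X,z^m\xi^L_t\rangle\partial\phi\big].$$
Apply Proposition 4.2 to the sum of these terms. Then let $L\to\infty$, and let $\psi$ tend to the point mass at $1$. Both limits are justified by (6.2), since $y^{-1-\beta/2}$ is $\bar{\mathcal M}$-integrable. ∎

We will show that the two terms on the right nearly cancel. The next lemma is where $\gamma<2$ is used.

**Lemma 6.2.** *Bias the law of the $\chi_m(t)$ by $|\exp\sum_{m\le L}\chi_m(t)w^m|^\alpha$, where $w\in\bar\Delta$ and $L\in\{J,\infty\}$. As $J\to\infty$, $U(\xi_t-\xi^J_t)\to0$ in probability, uniformly in $K\ge J$, $t\le T$, $w$ and $L$.*

*Proof.* The bias shifts $\chi_m$ by $\frac\alpha2v_m\bar w^m$ for $m\le L$. On compact subsets of $\Delta$, the convergence $\xi_t-\xi_t^J\to0$ is clear. It suffices to show that the layer $y<\delta$ makes a uniformly small contribution to $U(\xi_t)$ and to $U(\xi_t^J)$.

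Let $\chi$ be the centered exponent in either case. The sequence $q_m(1-e^{-2mt})$, truncated or not, has bounded variation, uniformly in the parameters. Summation by parts therefore shows that the shift multiplies $|e^{\chi(z)}|^\alpha$ by at most
$$C|1-z\bar w|^{-4\beta}\le C|z-w_0|^{-4\beta},$$
where $w=|w|w_0$ and $|w_0|=1$.

For $k\ge0$, let $E_k$ be the part of the layer where $2^{-k}<|z-w_0|\le2^{1-k}$, and let $z_k=(1-2^{-k})w_0$. On $E_k$,
$$\mathbb E|\chi(z)-\chi(z_k)|^2\le\frac2\ell\log\frac{|1-z\bar z_k|^2}{(1-|z|^2)(1-|z_k|^2)}\le\frac2\ell\log\frac{C2^{-k}}{1-|z|^2}.$$
Consequently
$$2^{4\beta k}\,\mathbb E\int_{E_k}|e^{\chi(z)-\chi(z_k)}|^\alpha d\bar{\mathcal M}\le C2^{(2\beta-1)k}\min(2^{-k},\delta)\le C2^{-(1-\beta)k}\delta^{1-\beta}.$$
The variance of $\chi(z_k)$ is $O(1+k)$, so $\sup_k2^{-(1-\beta)k/2}|e^{\chi(z_k)}|^\alpha$ is uniformly tight. Summing over $k$, the layer contributes $O(\delta^{1-\beta})$ in probability. ∎

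*Proof of Theorem 1.1 for $p\ne3$.* In Lemma 6.1, replace both $\Phi(\xi_t)$ and $\Theta(\xi_t,w)$ on the right by $\Phi(\xi_t^J)$. We claim that the error tends to zero when first $K\to\infty$ and then $J\to\infty$.

For the first term this follows from Lemma 6.2 with $L=J$ and Corollary 4.3(b), since $\mathbb E\int_0^TV_t\,dt\le U(\xi)$.

For the second term, let $\mathbb E^{t,w}$ denote expectation under the bias of Lemma 6.2 with $L=\infty$. The bias gives $\eta_t(w)$ a mean of size $O(e^{-Ky}/y)$, so (6.2) holds for $\mathbb E^{t,w}$ as well. Also $\mathbb E|\xi_t(w)|^\alpha\le CK^{2\beta}$. By Cauchy–Schwarz, the error is at most
$$C\int_0^T\!\!\int_\Delta(1+t^{-1/2})\,\frac{(Ky)^{3\beta/2}e^{-Ky/4}}{y}\,\Big(\mathbb E^{t,w}|\Theta(\xi_t,w)-\Phi(\xi^J_t)|^2\Big)^{1/2}dA\,dt.$$
The weight has bounded integral, and it concentrates on $|w|=1$ as $K\to\infty$. The difference $\Theta(\xi_t,w)-\Theta(\xi_t^J,w)$ is uniformly small for large $J$, by Lemma 6.2 and Corollary 4.3(b). For fixed $J$, the biased law of $\xi_t^J$ does not depend on $K$ and has a density bounded in $L^2$. So Corollary 4.3(c) disposes of $\Theta(\xi^J_t,w)-\Phi(\xi^J_t)$. This proves the claim.

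After the replacement, the modes $m>J$ can be integrated out. The second term becomes
$$\int_0^T\mathbb E\Big[Y_t\Phi(\xi_t^J)\int|\xi^J_t|^\alpha d\varpi_{K,t}\Big]dt,$$
where, with $w=\sqrt r\,e^{i\theta}$,
$$d\varpi_{K,t}=4\beta\sum_{m>K}(1-q_m)r^m\,\exp\Big(\frac{\alpha^2}4\sum_{m>J}v_m(t)r^m\Big)d\bar{\mathcal M}.$$
Put $\Psi_K(r)=\exp(-2\beta\sum_{m>K}(1-q_m)r^m/m)$. Expanding $\log y$ in powers of $r$ gives
$$d\varpi_{K,t}=\mu\exp\Big(-2\beta\sum_{m=1}^J\frac{r^m}m-2\beta\sum_{m>J}\frac{q_me^{-2mt}r^m}m\Big)\,r\,(-d\Psi_K(r))\,d\theta.$$
The probability measure $-d\Psi_K$ on $[0,1)$ converges to the point mass at $1$. Hence $\int|\xi^J_t|^\alpha d\varpi_{K,t}\to V_t$. By dominated convergence, the two terms cancel in the limit. Thus
$$\lim_{J\to\infty}\limsup_{K\to\infty}\big|\mathbb E[Y_T\Phi(\xi_T)]-\Phi(\xi)\big|=0.$$

By Corollary 4.3(a),
$$\mathbb E|1-\Phi(\xi_T)|\le\mathbb EU(\xi_T)\le\pi\mu\|\xi\|_\infty^\alpha e^{-2T}.$$
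By (6.1) and martingale convergence, $Y_T$ tends to $\exp(-\int_{|w|>e^{-T}}|\xi|^\alpha d\mathcal M_\ell)$ as $J\to\infty$. Letting $T\to\infty$ proves
$$\Phi(\xi)=\mathbb E\exp\Big(-\int_\Delta|\xi|^\alpha d\mathcal M_\ell\Big).\tag{6.3}$$
Both sides are continuous under bounded pointwise convergence, so (6.3) holds for all bounded holomorphic $\xi$. ∎

## 7 The case $p=3$ and conformal invariance

*Proof of Theorem 1.1 for $p=3$.* For each $n$, the integral in (1.2) is continuous in $\ell$. By Proposition 3.2, it converges uniformly for $\ell\in[1,2]$. Hence $\Phi(\xi)$ is continuous on this interval. As $\ell\downarrow1$ we have $\mu\sim1/\pi(2-\gamma)$. So $\mathcal M_\ell\to\mathcal M_1$, by the theorem of [10] quoted in the Introduction, and (6.3) passes to the limit. ∎

*Proof of Corollary 1.2.* By Theorem 1.1, the differentials converge to $\overline{\langle X,K_z\rangle}(dz)^m$, where $K_z(w)=(1-\bar zw)^{-2m}$.

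Let $\varphi$ be an automorphism of $\Delta$. The law of $h$ is invariant under $\varphi$, and $1-|\varphi(w)|^2=|\varphi'(w)|\,y$. Since $\alpha m=2+\gamma^2/2$, the right side of (6.3) is invariant under
$$\xi\mapsto(\xi\circ\varphi)(\varphi')^m.$$
For $p=3$ this follows by continuity. The invariance of the limit now follows from
$$K_{\varphi(z)}(\varphi(w))\,\varphi'(w)^m\,\overline{\varphi'(z)^m}=K_z(w).$$
The limit is nontrivial because $\mathcal M_\ell\ne0$. ∎

*Proof of Proposition 1.3.* With exponent $p_n$, the $\zeta_j$ have laws $\nu_{(p_n-2)j}$. By (2.3) at $w=0$,
$$x_1=\mathfrak m+\zeta_1\prod_{j=2}^n(1+|\zeta_j|^2),$$
where $\mathfrak m$ does not depend on $\zeta_1$. The logarithms of the factors are independent exponential variables with means at least $c/j$. So the product tends to infinity in probability. The density of $\zeta_1$ is bounded, which proves the first assertion.

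Replacing $p$ by $p-1/n$ changes the rate of the $j$th exponential variable from $1+\ell j$ to $1+\ell j-j/n$. The squared Hellinger distance between the two product measures is $O(1/n)$, which proves the second assertion. ∎

## A Appendix

In this appendix we prove that $\mathcal L_n^*\rho=0$ for $\rho=D^{-p}$. Let $\mathcal C=\mathcal L_n+\frac12(\mathsf D+\bar{\mathsf D})$ be the second order part of $\mathcal L_n$, and put $\mathsf L=\sum jx_j\mathsf E_j$.

Among the vector fields in $\mathcal C$, only $\mathsf H_0$ has nonzero divergence, and that divergence is $n$. The invariance of $D$ under phases and rotations gives $\mathsf H_0\rho=\bar{\mathsf H}_0\rho$ and $\mathsf L\rho=\bar{\mathsf L}\rho$. Thus the required identity is
$$\mathcal C\rho+(2n+1)\mathsf H_0\rho+(p-2)\mathsf L\rho+p\,\frac{n(n+1)}2\rho=0.\tag{A.1}$$
After division by $\rho$, this is polynomial in $p$. It is therefore enough to prove it for $p=-k$, with $k$ a positive integer.

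Let $v$ be the unit vacuum vector in the unitary level $k$ vacuum module of $\widehat{\mathfrak{sl}}_2$. We use the standard generators $e_m,f_m,h_m$, for which
$$e_m^*=f_{-m},\qquad h_m^*=h_{-m},\qquad[e_{-m},f_m]=h_0-mk.$$
Put $u=\exp(\sum x_je_{-j})v$. The formula for $|\sigma_0|^2$ in [1, Section 6] says that $\|u\|^2=D(x)^k=\rho$. The Sugawara formula [15, Chapter 12] gives
$$(k+2)\langle L_0u,u\rangle=\tfrac14\|h_0u\|^2+\tfrac12\langle h_0u,u\rangle+\sum_{m\ge0}\|e_mu\|^2+\sum_{m\ge1}\Big(\|f_mu\|^2+\tfrac12\|h_mu\|^2\Big).$$
Commuting the generators past the exponential, we find
$$L_0u=\mathsf Lu,\qquad e_mu=0,\quad h_mu=2\mathsf H_mu\quad(m\ge0),\qquad f_mu=-\mathsf F_mu\quad(m>n).$$
For $1\le m\le n$,
$$\|f_mu\|^2=\|\mathsf E_mu\|^2+\langle(h_0-mk)u,u\rangle.$$
Since $u$ is holomorphic in $x$, each of these vector fields $\mathsf V$ satisfies $\langle\mathsf Vu,u\rangle=\mathsf V\rho$ and $\|\mathsf Vu\|^2=\mathsf V\bar{\mathsf V}\rho$. Therefore
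$$(k+2)\mathsf L\rho=\mathcal C\rho+(2n+1)\mathsf H_0\rho-k\,\frac{n(n+1)}2\rho,$$
which is (A.1) for $p=-k$. ∎
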